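\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Periodic Orbits Accumulating on Triple Collisions
in the Classical Coulomb Three-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the planar two-electron atom with zero angular momentum and nuclear
charge $1\le Z<9/4$, which includes helium, we prove that there are
infinitely many non-collinear self-retracing periodic orbits with binary
collisions. The earlier evidence was numerical and informal. Every finite
list of two or more binary words is realized by a chain of collinear
triple-collision orbits, and an infinite sequence of periodic orbits
converges to this chain with an explicit geometric scaling. The periods in
each sequence are bounded, so helium has infinitely many periodic orbits
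below a finite action.
\end{abstract}

\maketitle

The periodic orbits (POs) of the classical helium atom are the input for
the semiclassical theory of its doubly excited
states~\cite{TRR,Gutzwiller}. They are best understood in three invariant
subspaces, each with two degrees of freedom: the collinear {\it eZe} and
{\it eeZ} configurations and the Wannier ridge~\cite{ERTW,RTW}. Recent
existence proofs concern the same subspaces. They cover the frozen planet
orbit and further collinear orbits~\cite{CFV,Zhao,BCT}, collinear orbits of
a model with averaged repulsion~\cite{Ye}, and Langmuir's orbit on the
ridge~\cite{CFS}. Some symmetric POs have also been obtained by
continuation in a small parameter~\cite{LT}.

Outside these subspaces, helium with zero angular momentum has three
degrees of freedom and no small parameter. Sano and Tanikawa~\cite{ST}
studied its orbits that start from rest. They computed the curves of
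initial conditions leading to binary collision, and saw that many of them
form lobes between two collinear triple-collision points (TCPs). They
argued that each lobe of a certain class carries a self-retracing PO with a
binary collision, so that there are infinitely many such POs, and they
located several numerically. As they state, the argument is informal. It
rests on the computed lobes and on the persistence of certain minima of the
distances. We know of no later proof.

Our approach uses two earlier ideas. The first is McGehee's blow-up of
triple collision~\cite{McGehee}, applied to helium in
\cite{BGY,Sano,CLT,LTC}. Choi, Lee and Tanner~\cite{CLT,LTC} found, with
numerical help, that slightly non-collinear orbits can pass from the fixed
point representing collapse to the one representing ejection, although
collinear orbits cannot. The second is that complex exponents at triple
collision generate families of orbits. This is known in the gravitational
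problem, in the isosceles case~\cite{Devaney,SM} and for small nonzero
angular momentum~\cite{Moeckel,MM}. Isosceles POs starting from rest were
obtained there by shooting~\cite{MMV,Chen}.

In this Letter we prove that helium has infinitely many POs of the kind
predicted in \cite{ST}, and indeed an infinite sequence of them for every
collision word. First, we determine the collinear flow near triple
collision and obtain a triple-collision orbit for each word. Next, we show
that any short path going around such an orbit contains a piece that is
ejected along any prescribed collinear orbit. This step is topological, in
the manner of the method of stretching along paths~\cite{PZ}, and needs no
transversality of invariant manifolds. Then we close the orbits by
adjusting the phase of the bending motion. Finally, we find their periods
and scaling laws. No numerical input is used.

We begin with the system. The nucleus is fixed at the origin, and the
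electrons are at $q_1,q_2\in\mathbb C$, with $r_j=|q_j|$. We write
$r_1=r\cos(\chi/2)$ and $r_2=r\sin(\chi/2)$, and $\alpha$ is the angle
between $q_1$ and $q_2$. In the units of \cite{ST}, the energy is
\begin{equation}
E=K-\frac{U(\chi,\alpha)}{r},\quad
\frac Ur=\frac1{r_1}+\frac1{r_2}-\frac1{Z|q_1-q_2|},
\end{equation}
where $K=\frac12(|\dot q_1|^2+|\dot q_2|^2)$. The angular momentum is zero,
and by scaling we take $E=-1$. Binary collisions are continued by the
Levi-Civita regularization, so that the electron returns along its ray of
arrival. We assume $1\le Z<9/4$ and put
\begin{equation}
\zeta=1-\frac1{4Z}\ge\frac34,\qquad
\omega=\frac14\sqrt{\frac{9-4Z}{4Z-1}} .
\end{equation}

There are three types of {\it turning state}. In type B both electrons are
at rest. In type C$_j$ ($j=1,2$), electron $j$ collides with the nucleus
while the other is at rest, and $\alpha$ is measured from the ray of
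arrival. An orbit retraces itself at a turning state. Hence a segment
joining two turning states, run forth and back, is a PO. The POs predicted
in \cite{ST} join type B to type C$_j$. An {\it alignment} is an instant at
which the nucleus lies on the closed segment between the electrons.

Next we recall the symbols of the {\it eZe} configuration, to which the
word collinear refers from now on. A collision of electron $j$ with the
nucleus after the initial instant is recorded as $j$, and a triple
collision as $0$. We consider four one-parameter families of collinear
orbits, called {\it sources}: the orbits that start at a turning state of
type B, C$_1$ or C$_2$, and the orbits ejected from triple collision. Let
$w$ be a finite, possibly empty, word in $1$ and $2$. A member of a source
with sequence $w0$ is a {\it leg} if the sequences of its neighbors begin
with $w1$ on one side and with $w2$ on the other. A {\it chain} is a list
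$\ell_0,\dots,\ell_k$ with $k\ge1$, in which $\ell_0$ is a leg from a
turning state, $\ell_1,\dots,\ell_{k-1}$ are legs from triple collision,
and $\ell_k$ is the time reverse of a leg from a turning state.

\medskip
\noindent{\bf Theorem.} {\it Let $1\le Z<9/4$.

{\rm (a)} Every source contains a leg $w0$ for every word $w$. Thus the
words and the two end types of a chain can be prescribed freely.

{\rm (b)} Fix a chain $\ell_0,\dots,\ell_k$. For every sufficiently large
integer $n$ there is a non-collinear orbit segment, free of triple
collision, which joins turning states of the two end types of the chain and
has exactly $n$ alignments strictly between them. It is half of a
self-retracing PO.

{\rm (c)} As $n\to\infty$, the duration of this segment tends to the total
duration of the chain, and $r_1(t)$, $r_2(t)$ converge uniformly to those
of $\ell_0,\dots,\ell_k$ run in succession. The initial angle $\alpha_n$
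and the least hyperradius $r_{n,j}$ between $\ell_{j-1}$ and $\ell_j$
satisfy
\begin{equation}
\pi-\alpha_n\asymp e^{-\pi n/(8k\omega)},\qquad
r_{n,j}\asymp e^{-\pi n/(2k\omega)} .
\label{scaling}
\end{equation}}

\noindent
Here $\asymp$ means that the ratio stays between two positive constants,
which may depend on the chain. Take $k=1$ and end types B and C$_j$. Then,
for every word $w$, some TCP $w0$ is a limit of initial points of
infinitely many POs that start from rest and have a binary collision. These
POs lie in none of the three invariant subspaces, since there are no binary
collisions on the ridge.

For the proof we regularize all collisions. Put $q_j=rz_j^2$,
$\dot q_j=r^{-1/2}P_j/(2\bar z_j)$, $\rho_j=|z_j|^2=r_j/r$, and
$dt=r^{3/2}\rho_1\rho_2\,d\tau$. The energy and angular momentum conditions
become
\begin{gather}
\Gamma\equiv\tfrac18(\rho_2|P_1|^2+\rho_1|P_2|^2)-\rho_1-\rho_2
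\nonumber\\
\qquad+\rho_1\rho_2\Bigl(r+\frac1{Z|z_1^2-z_2^2|}\Bigr)=0,
\label{Gamma}\\
\im(\bar z_1P_1+\bar z_2P_2)=0 .
\label{ang}
\end{gather}
Let $D_j=\re(\bar z_jP_j)$ and $v=r^{1/2}\dot r=(D_1+D_2)/2$. With a prime
for $d/d\tau$, the equations of motion are
\begin{gather}
r'=\rho_1\rho_2vr,\qquad P_j'=-\nabla_{z_j}\Gamma,\nonumber\\
z_j'=\nabla_{P_j}\Gamma-\tfrac12\rho_1\rho_2vz_j .
\label{flow}
\end{gather}
We identify states that differ by a common phase or by the sign of one pair
$(z_j,P_j)$. This gives an analytic flow $\phi_\tau$ on a five-dimensional
space $M$, in which $r\ge0$. Time reversal is ${\cal R}:P\mapsto-P$, and it
fixes the turning states. The collinear states form an invariant set $M_c$.
The triple collision manifold $M_0=\{r=0\}$ is also invariant, and its
orbits are the solutions with $E=0$, up to scaling.

Closed subsets of $M$ on which $r$ and $v$ are bounded are compact. Indeed,
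Eq.~(\ref{Gamma}) and $|z_1^2-z_2^2|\ge|\rho_1-\rho_2|$ keep
$|z_1^2-z_2^2|$ away from zero. If $\rho_2\ge\rho_1$, say, then
Eq.~(\ref{Gamma}) bounds $P_1$, and $\bar z_2P_2=2v-\bar z_1P_1$ bounds
$P_2$. With $\nu^2=r^3(\dot\chi^2+\sin^2\!\chi\,\dot\alpha^2)/4$, the
energy relation and the virial identity $d(r\dot r)/dt=K+E$ give
\begin{equation}
v^2+\nu^2=2U-2r,\qquad v'=\rho_1\rho_2(\tfrac12\nu^2-r).
\label{v}
\end{equation}

The only critical point of $U$ is $(\chi,\alpha)=(\pi/2,\pi)$. To see this,
note that $\partial_\alpha U=0$ requires $\alpha=0$ or $\pi$. A critical
shape must also have $\ddot r_1/r_1=\ddot r_2/r_2$ when released from rest,
whereas for $r_1>r_2$ the left side is the larger in both arrangements. The
critical shape gives two fixed points $e_\pm$ in $M_0$, with $v=\pm v_0$
and $v_0^2=4\sqrt2\,\zeta$.

On $M_0$ the function $v$ is nondecreasing, and it is constant along an
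orbit only at $e_\pm$. Moreover $v^2\le2U\le v_0^2$ where $\rho_1=\rho_2$.
Therefore the part $v>v_0$ of $M_0$ splits into two relatively open,
forward invariant sets: $O_1$, where $\rho_1>\rho_2$, and $O_2$, where
$\rho_2>\rho_1$. By compactness, every forward orbit in $M_0$ converges to
$e_\pm$ or enters $O_1$ or $O_2$.

At the critical shape $U_{\chi\alpha}=0$,
$U_{\chi\chi}=(12-1/Z)/(4\sqrt2)$ and $U_{\alpha\alpha}=-1/(4\sqrt2Z)$. A
small displacement of $x=\chi$ or $\alpha$ behaves as $r^\lambda$, where
$v_0^2(\lambda^2+\lambda/2)=4U_{xx}$. Hence the eigenvalues at $e_\pm$ are
$\pm v_0/2$ times the exponents~\cite{Wannier,LTC}
\begin{equation}
1,\quad
\lambda_{\pm}=-\frac14\pm\frac14\sqrt{\frac{100Z-9}{4Z-1}},\quad
-\frac14\pm i\omega .
\label{exponents}
\end{equation}
The first belongs to $r$, the next two to $\chi$, and the last two to
$\alpha$. We have $\lambda_+>0$ and $\lambda_-<-1/2$. Thus the unstable
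manifold of $e_+$ is a surface in $M_c$, and its stable manifold is
three-dimensional and lies in $M_0$.

Choose analytic coordinates $u=(\xi,r)\in\mathbb R^2$ and
$s\in\mathbb R^3$ near $e_+$ in which these manifolds are $s=0$ and $u=0$,
respectively, and the linear part is in real normal form. In a small box
\[
N_+=\{|u|\le\delta,\ |s|\le\delta',\ r\ge0\},
\]
$|u|$ grows and $|s|$ decays exponentially. Orbits with $u\ne0$ leave
through $|u|=\delta$, at a point that depends continuously on the initial
point. The ejected orbits are parametrized by the analytic curve
\[
{\cal E}(\theta):\quad u=\delta(\cos\theta,\sin\theta),\quad s=0,
\quad 0<\theta<\pi .
\]
Its end points lie in $M_0$, have $v>v_0$, and move away from $\chi=\pi/2$
on opposite sides. We choose the sign of $\xi$, and then $\delta'$, so that
the faces $\{r=0,\ \xi=\delta\}$ and $\{r=0,\ \xi=-\delta\}$ of $N_+$ lie
in $O_1$ and $O_2$.

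The box $N_-={\cal R}N_+$ around $e_-$ carries the mirrored coordinates.
There $|s|$ grows, and points with $s\ne0$ leave through $|s|=\delta'$.
Points with small $s$ leave close to the sphere
\[
X=\{u=0,\ |s|=\delta'\}\subset M_0 .
\]
This sphere meets $M_c$ in two points, which we call its {\it poles}. They
lie on the two collinear branches of the unstable manifold of $e_-$.

Now we turn to the collinear flow. Between collisions,
\begin{equation}
\ddot r_j=-\frac1{r_j^2}+\frac1{Z(r_1+r_2)^2}<0 .
\label{coll}
\end{equation}
The right side is at least $-\zeta/r_j^2$ for the outer electron and at
most $-\zeta/r_j^2$ for the inner one. For $E=-1$ the smaller distance is
at most $2$, so $\ddot r_1+\ddot r_2\le-\zeta/4$. Hence there is always a
next collision, binary or triple. Just before a triple collision $r^2$ is
convex in $t$, so $v<0$, and $(v^2+2r)'=\rho_1\rho_2v\nu^2\le0$. The orbit
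then has a compact limit set in $M_0$ on which $v$ is constant and
nonpositive. It therefore converges to $e_-$.

We use the escape condition
\begin{equation}
r_1>r_2,\quad \dot r_1>0,\quad
G\equiv\tfrac12\dot r_1^2-\zeta/r_1>0 .
\label{escape}
\end{equation}
It is scale invariant and defines an open set in $M_c$, including points
with $r=0$. For $E\le0$ it persists forever. Indeed, $G$ does not decrease
while $r_1>r_2$. At a first instant with $r_1=r_2$ we would have
$\dot r_2\ge\dot r_1>0$, and so $E\ge2G>0$. For $E=-1$ the sequence
therefore continues with $222\cdots$. On $M_0$ the orbit enters $O_1$,
because the scale-invariant quantity $r_1G$ is positive and increasing,
while it vanishes at $e_\pm$. The same statements hold with the electrons
exchanged, as does the following lemma.

\medskip
\noindent{\bf Lemma 1.} {\it In $M_0\cap M_c$, consider {\rm (i)} the
branch that leaves $e_-$ with $r_1<r_2$, and {\rm (ii)} the orbit that
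starts at the turning state of type {\rm C}$_1$. Each has one collision of
electron $1$, which in case {\rm (ii)} is the initial one, and then reaches
condition {\rm (\ref{escape})} with no other collision.}

\smallskip
{\it Proof.} For collinear shapes,
$v_0^2\le2U\le v_0^2/(\zeta\sin\chi)$. So $\nu\ne0$ as long as $|v|<v_0$,
and $\chi$ is then monotone between collisions. By Eq.~(\ref{v}),
$|dv/d\chi|=|\nu|/4\le\sqrt{2U}/4$. In one monotone sweep between $r_1=r_2$
and a binary collision, $v$ increases by at most
\[
\frac{v_0}{4\sqrt\zeta}\int_0^{\pi/2}\frac{d\chi}{\sqrt{2\chi/\pi}}
=\frac{\pi v_0}{4\sqrt\zeta}\le\frac{\pi v_0}{2\sqrt3}<v_0 .
\]
Orbit (i) starts from $v=-v_0$ and orbit (ii) from $v=0$. On both, $v$ must
tend to $v_0$ or exceed it. Hence (i) completes two sweeps and (ii)
completes one while $v<v_0$. Both arrive at $r_1=r_2$, after the collision
of electron 1, with $\dot r_1>\dot r_2$.

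We claim that $v>0$ at this arrival. This is clear in case (ii). In case
(i), represent the orbit by a solution with $E=0$, and put
\[
F=r\dot r+\sqrt{2\zeta}\,(\pm\sqrt{r_1}+\sqrt{r_2}),
\]
with the upper sign before the collision and the lower sign after it. This
function is continuous. The virial identity and the Cauchy--Schwarz
inequality give
\[
\dot F\ge K-\sqrt{\zeta K(1/r_1+1/r_2)}>0,
\]
because $K=U/r>\zeta(1/r_1+1/r_2)$ for $r_1\ne r_2$. Near $e_-$, the
quantity $r^{-1/2}F$ is a smooth function on $M_0$ that vanishes at $e_-$.
Thus $F=O(r^{1/2+\lambda_-})\to0$ in the infinite past, where $r\to\infty$.
Consequently $F>0$, and at the arrival $F=r\dot r$. This proves the claim.

At the arrival we now have $\dot r_1>|\dot r_2|$, and so
$\dot r_1^2>K=2\zeta/r_1$. Condition (\ref{escape}) holds immediately
afterwards. $\square$
\medskip

Part (a) of the Theorem belongs to the binary coding that is familiar from
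numerical work~\cite{ERTW,RTW,Sano}. We derive it from Lemma 1. Call an
open parameter interval of a source {\it full for $w$} if all its sequences
begin with $w$ and, for every $m$, they begin with $w1^m$ near one end and
with $w2^m$ near the other.

Each source is full for the empty word. At both ends of source B, and at
the end $r\to\infty$ of source C$_j$, one electron starts at rest
arbitrarily far away. On bounded time intervals the other approaches the
regularized Kepler motion of energy $-1$, and so collides arbitrarily many
times first. At the end $r\to0$ of source C$_1$, the sequence is
$222\cdots$ by Lemma 1(ii), and C$_2$ is symmetric. At ${\cal E}(0)$ the
ratio $\rho_1>2^{-1/2}$ is increasing, so
$\sqrt{r_1}\,\dot r_1\ge\rho_1^{3/2}v>\sqrt{2\zeta}$. Hence
(\ref{escape}) holds near ${\cal E}(0)$, and its mirror image holds near
${\cal E}(\pi)$.

Suppose that $I$ is full for $w$. The subsets $I_1$ and $I_2$ on which the
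next symbol is $1$ or $2$ are open, and they contain neighborhoods of the
two ends. The remainder $I_0$ is compact and has sequence $w0$. Near a
point of $I_0$, a fixed flow time brings the orbits into the interior of
$N_-$. There $s=0$ is an analytic surface in the three-dimensional space
$M_c$. A local equation of this surface gives an analytic function $h$ of
the parameter, whose zeros are the nearby points of $I_0$. For small
$h\ne0$ the orbit leaves $N_-$ near one pole or the other, according to the
sign of $h$. By Lemma 1(i), its sequence is then
\begin{equation}
w1222\cdots\quad\text{or}\quad w2111\cdots .
\label{sides}
\end{equation}

By analyticity, the accumulation points of $I_0$ form an open and closed
subset of $I$. It is not all of $I$, so $I_0$ is finite. The next symbol
must change from $1$ to $2$ across some point of $I_0$, and that point is a
leg $w0$. By (\ref{sides}), the component of $I_j$ adjacent to an end of
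$I$ is full for $wj$. Induction on the length of $w$ proves (a).

Next we leave the collinear subspace. On the sphere $X$ we have $v>-v_0$.
So $X$ splits into the relatively open sets $X_1$ and $X_2$ of orbits that
enter $O_1$ and $O_2$, and the compact set $X_0$ of orbits that converge to
$e_+$. By Lemma 1, one pole lies in $X_1$ and the other in $X_2$.

Each point of $X_0$ reaches $\{u=0,\ |s|<\delta'\}$ in $N_+$. Nearby points
of $X_0$ are in the same set at the same time, since otherwise they would
leave $N_+$ into $O_1$ or $O_2$. By compactness, a single time $\tau_*$
serves for all of $X_0$. We fix a compact neighborhood $W$ of $X_0$ in $M$
such that
\begin{equation}
W\cap M_c=\emptyset,\qquad \phi_{\tau_*}(W)\subset N_+ .
\label{W}
\end{equation}
The {\it passage map} $\Pi$ is defined at those points of $N_-$ with $r>0$
and $s\ne0$ whose exit point from $N_-$ lies in $W$. It follows the orbit
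to this exit point, then for the time $\tau_*$, and then to its exit from
$N_+$. It is continuous.

For a closed interval $J\subset(0,\pi)$ and $0<\epsilon<\delta'$, the set
\[
Q=\{u=\delta(\cos\theta,\sin\theta),\ \theta\in J,\ |s|\le\epsilon\}
\subset N_+
\]
is called a {\it window}. Its two faces correspond to the ends of $J$, and
a path {\it spans} $Q$ if it lies in $Q$ and joins them. A path in
$N_-\cap\{r>0,\ s\ne0\}$ is {\it $\eta$-admissible} if all its exit points
lie within distance $\eta$ of $X$, and those of its two ends lie within
$\eta$ of different poles.

\medskip
\noindent{\bf Lemma 2.} {\it For every window $Q$ there is $\eta>0$ such
that every $\eta$-admissible path has a subpath on which $\Pi$ is defined
and whose image spans $Q$.}

\smallskip
{\it Proof.} For $x\in W$ with $u(\phi_{\tau_*}x)\ne0$, let
$\theta(x)\in[0,\pi]$ be the polar angle of $u$ at the subsequent exit from
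$N_+$. This function is continuous on a relatively open subset of $W$ that
includes all points with $r>0$. By the choice of $N_+$, it equals $0$ on
$W\cap X_1$ and $\pi$ on $W\cap X_2$.

Take $0<\theta_-<\theta_+<\pi$ with $J\subset(\theta_-,\theta_+)$. The sets
$X_i\setminus\operatorname{int}W$ ($i=1,2$) are compact and disjoint. They
have disjoint open neighborhoods $V_i$ such that $\theta<\theta_-$ on
$V_1\cap W$ and $\theta>\theta_+$ on $V_2\cap W$. The union
$V_1\cup V_2\cup\operatorname{int}W$ is a neighborhood of $X$. On its part
with $r>0$, define
\[
f=\begin{cases}
\theta_- & \text{on } V_1,\\
\max\{\theta_-,\min\{\theta,\theta_+\}\} & \text{on }\operatorname{int}W,\\
\theta_+ & \text{on } V_2 .
\end{cases}
\]
The definitions agree on overlaps, so $f$ is continuous.

For small $\eta$, the function $f$ is defined at all exit points of an
admissible path, and takes the values $\theta_-$ and $\theta_+$ at the two
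ends. On some subpath it therefore stays in $J$ and runs from one end of
$J$ to the other. There the exit points lie in $W$, and $f=\theta$. Inside
$N_+$ the coordinate $r$ must grow from $O(\eta)$ to at least
$\delta\min_J\sin\theta$. The time needed tends to infinity as $\eta\to0$,
so $|s|\le\epsilon$ at the exit when $\eta$ is small. $\square$
\medskip

We also need a phase for the bending motion that is regular at binary
collisions. Put
\begin{gather}
b=\re(\bar z_1z_2),\qquad \beta=\re(\bar z_1P_2+\bar z_2P_1),\nonumber\\
A=\beta+ib,\qquad\Theta=\arg A .
\end{gather}
On $M$, the amplitude $A$ is defined up to sign, and $\Theta$ modulo $\pi$.
Alignments are exactly the zeros of $b$. By symmetry we may assume
$z_1\ne0$ and write
\[
z_1=c_1>0,\quad z_2=m_0+ic_2,
\]
\[
P_1=a_1+im_1,\quad P_2=m_2+ia_2,
\]
with real coefficients. Then $b=c_1m_0$ and
$\beta=a_1m_0+c_2m_1+c_1m_2$, while Eq.~(\ref{ang}) reads
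$a_2m_0+c_1m_1-c_2m_2=0$. This linear system for $(m_0,m_1,m_2)$ has
determinant $-c_1(c_1^2+c_2^2)\ne0$. Hence $A$ vanishes exactly on $M_c$,
where all $m_i=0$. Since $A'$ also vanishes when all $m_i=0$, we have
locally
\begin{equation}
A'=LA ,
\label{linear}
\end{equation}
where $L$ is a real-linear map that depends smoothly on the state. So
$\Theta'$ and $(\log|A|)'$ are bounded on compact subsets of $M$, even
arbitrarily near $M_c$. At $b=0$, the pair $(m_1,m_2)$ is proportional to
$(c_2,c_1)$, and Eq.~(\ref{flow}) gives
\begin{equation}
b'=\tfrac14(c_2^3m_1+c_1^3m_2)=\frac{\beta}{4(\rho_1+\rho_2)} .
\label{upward}
\end{equation}
Thus $\Theta$ crosses multiples of $\pi$ only upwards.

The phase detects turning states. Consider a non-collinear state with
$D_1=D_2=0$ near a collinear turning state. Near type B we have
$P_1=i\kappa z_1/\rho_1$ and $P_2=-i\kappa z_2/\rho_2$ with $\kappa$ real,
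and so $\beta=\kappa(\rho_1^{-1}+\rho_2^{-1})\im(\bar z_1z_2)$. Near type
C$_1$ we have $z_1=i\kappa P_1$, and so $b=\kappa\im(\bar P_1z_2)$. In both
cases the coefficient of $\kappa$ is nonzero, and $\kappa=0$ gives a
turning state. For type C$_1$ this uses Eq.~(\ref{ang}) to get $P_2=0$.
Hence such a state is a turning state if
\begin{equation}
\Theta\equiv\tfrac\pi2\ \ (\text{type B}),\qquad
\Theta\equiv0\ \ (\text{type C}_j)\pmod\pi .
\label{turn}
\end{equation}

We can now prove the existence of the POs. Fix a chain. For $j\ge1$, let
$\ell_j$ pass through ${\cal E}(\theta_j)$. We choose windows $Q_j$ around
these points, with intervals $J_j$, working backwards from $j=k$.

At the final turning state of $\ell_k$, label the electrons so that its
type is B or C$_1$. Then $D_1'\ne0$ there, by Eq.~(\ref{coll}) or because
$D_1'=|P_1|^2/4$. So $D_1=0$ is a local section. For points near
${\cal E}(\theta_k)$, let $g$ be the value of $D_2$ on arrival at this
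section. The collinear part of the section is a surface containing two
regular analytic curves. One consists of the turning states and has the
equation $D_2=0$. The other is traced by the orbits of ${\cal E}(\theta)$.
Because the reverse of $\ell_k$ is a leg, and ${\cal R}$ fixes the first
curve pointwise, the two curves have contact of finite odd order. Hence
$g({\cal E}(\theta))$ has an isolated zero at $\theta_k$ and changes sign
there. Take $Q_k$ so small that $\theta_k$ is the only zero in $J_k$, that
$g$ has opposite signs on the two faces, and that criterion (\ref{turn})
applies at the arrival points where $g=0$.

Suppose that $Q_{j+1}$ has been chosen, with $j\ge1$, and take its $\eta$
from Lemma 2. Fix a time $\tau_j$ that brings ${\cal E}(\theta_j)$ into the
interior of $N_-$, with $s=0$. Since $\ell_j$ is a leg, we can take $J_j$
so short that the other points of ${\cal E}(J_j)$ arrive with $s\ne0$.
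Those on the two sides of $\theta_j$ leave $N_-$ as close as we wish to
different poles. For short $J_j$, and then small $\epsilon$, the map
$\phi_{\tau_j}$ therefore sends $Q_j$ into $N_-$, and sends every
non-collinear path spanning $Q_j$ to an $\eta$-admissible path.

Last, let $p_*$ be the initial state of $\ell_0$. The turning states of its
type form a surface. We use coordinates $p=(x,y)$ centered at $p_*$, where
$x$ is the source parameter and $y=\pi-\alpha$. Take $\eta$ for $Q_1$, and
a time $\tau_0$ that brings $p_*$ into the interior of $N_-$, with $s=0$.
Let $\Delta=\{|p|\le d_0,\ y\ge0\}$. For small $d_0$, the map
$\phi_{\tau_0}$ sends $\Delta\setminus\{p_*\}$ into $N_-\cap\{s\ne0\}$. It
sends every path in $\Delta\setminus\{p_*\}$ that joins the two halves of
the diameter $y=0$ to an $\eta$-admissible path.

Let $\Lambda$ be the set of $p\in\Delta\setminus\{p_*\}$ for which the
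points
\[
p_1=\Pi\phi_{\tau_0}p,\qquad p_{j+1}=\Pi\phi_{\tau_j}p_j\quad(1\le j<k)
\]
are defined and satisfy $p_j\in Q_j$ for all $j$, and $g(p_k)=0$. The
successive conditions are closed in $\Delta\setminus\{p_*\}$, and
Eq.~(\ref{W}) excludes collinear orbits. Thus $\Lambda\cup\{p_*\}$ is
compact, and $y>0$ on $\Lambda$. Applying Lemma 2 $k$ times, and then the
intermediate value theorem to $g$, we find that {\it every path in
$\Delta\setminus\{p_*\}$ joining the two halves of the diameter meets
$\Lambda$}.

For $p\in\Lambda$, follow $\Theta$ continuously from its initial value,
which is $\pi/2$ for type B and $0$ for type C$_j$. Let $\Phi(p)$ be its
value at the final section. This function is continuous on $\Lambda$, and
we estimate it uniformly.

Apart from $k$ stretches in $N_-$ and $k$ stretches in $N_+$, the orbit
spends a bounded time $\tau$ in a fixed compact set. During that time
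$\Theta$, $\log|A|$ and $\log r$ change by $O(1)$. In $N_\pm$, the distance
from $e_\pm$ has a bounded time integral, because $|u|$ and $|s|$ vary
exponentially. So replacing $L$ and $r'/r$ by their values at $e_\pm$ also
causes errors $O(1)$ in these three quantities. This is seen in polar
coordinates for the real normal form of $L(e_\pm)$, whose eigenvalues are
the bending eigenvalues of Eq.~(\ref{exponents}). Each stretch in a box
therefore gives
\begin{align}
\log\frac{|A_{\rm out}|}{|A_{\rm in}|}
&=-\frac14\log\frac{r_{\rm out}}{r_{\rm in}}+O(1),\nonumber\\
\Theta_{\rm out}-\Theta_{\rm in}
&=\omega\Bigl|\log\frac{r_{\rm out}}{r_{\rm in}}\Bigr|+O(1).
\label{box}
\end{align}
The sense of rotation is fixed by Eq.~(\ref{upward}).

Initially $|A|\asymp y$ and $r\asymp1$. In $W$ we have $|A|\asymp1$, so the
orbit leaves $N_-$ with $r\asymp y^4$. In $Q_1$ we have $r\asymp1$ again,
and so $|A|\asymp y$. The same happens at every later passage. Each of the
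$2k$ stretches adds $4\omega\log(1/y)+O(1)$ to the phase. Hence
\begin{equation}
\Phi(p)=8k\omega\log(1/y)+O(1)\qquad(p\in\Lambda).
\label{Phi}
\end{equation}

Put $\Phi_n=(n+\frac12)\pi$ if the chain ends in type B, and
$\Phi_n=(n+1)\pi$ otherwise. For large $n$ we have $\Phi<\Phi_n$ on the
compact set $\Lambda\cap\{|p|=d_0\}$. By Eq.~(\ref{Phi}) there is
$d_n\in(0,d_0)$ such that $\Phi>\Phi_n$ on $\Lambda\cap\{|p|=d_n\}$. The
half annulus $\Delta_n=\Delta\cap\{|p|\ge d_n\}$ is a topological
rectangle, with two straight sides and two circular sides.

On $\Delta_n$, let $f_1$ be the distance to $\Lambda\cap\Delta_n$, taken
with a minus sign at the points that can be joined to the left straight
side in $\Delta_n\setminus\Lambda$. Then $f_1$ is continuous, vanishes only
on $\Lambda$, and has opposite signs on the two straight sides. By Tietze's
theorem, applied first on the two arcs, $\Phi-\Phi_n$ has a continuous
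extension $f_2$ to $\Delta_n$ with $f_2\le0$ on the outer arc and
$f_2\ge0$ on the inner arc. The Poincar\'e--Miranda theorem~\cite{Kulpa}
states that two continuous functions on a rectangle with such signs on the
two pairs of opposite sides have a common zero.

We thus obtain $p\in\Lambda$ with $\Phi(p)=\Phi_n$. Its orbit arrives with
$D_1=D_2=0$, and by (\ref{turn}) it arrives at a turning state. By
Eq.~(\ref{upward}), the intermediate alignments occur once at each of
$\Theta=\pi,2\pi,\dots,n\pi$. The segment lies in $r>0$ and outside $M_c$.
This proves (b).

Finally, we determine the size and the period of these POs.
Equation~(\ref{Phi}) and the estimate $r\asymp y^4$ between the boxes give
Eq.~(\ref{scaling}). In particular $y\to0$ as $n\to\infty$, so $p\to p_*$.
The times spent in $N_+$ diverge, so every limit of $p_j$ is a point
${\cal E}(\theta)$ with $\theta\in J_j$. For $j<k$ we must have
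$\theta=\theta_j$, since otherwise the next exit from $N_-$ would approach
$M_c$ and miss $W$. For $j=k$ the same follows from $g=0$. The physical
time spent in $r\le\epsilon$ during a passage is $O(\epsilon^{3/2})$,
uniformly in $n$, because $dt\le r^{3/2}d\tau$ and $r$ varies exponentially
in the boxes. The remaining parts converge to the chain by continuous
dependence on initial conditions. This proves (c).

Since $r_{n,j}\to0$, each chain gives infinitely many distinct POs. For
helium $\omega=1/(4\sqrt7)$, and
\[
\pi-\alpha_n\asymp e^{-\pi\sqrt7\,n/(2k)},\qquad
r_{n,j}\asymp e^{-2\pi\sqrt7\,n/k}.
\]
With $k=1$, the closest approach shrinks on average by a factor of about
$6\times10^{-8}$ for each additional alignment. Such orbits would be easy
to miss in a numerical search.

The simplest chain is the symmetric fall $r_1=r_2$ from rest, followed by
its reverse. This fall is a leg, by exchange symmetry and the finiteness of
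$I_0$. For this chain, all initial states with $\chi=\pi/2$ and small $y>0$
belong to $\Lambda$. Their orbits stay on the Wannier ridge, where
$D_1=D_2$. The ridge meets $X$ only in $X_0$, and meets ${\cal E}$ only in
the symmetric orbit. Equation~(\ref{Phi}) then gives POs on the ridge for
all large $n$, and these have no collision at all.

The virial identity gives $S=2T$ for the action $S$ and period $T$ of a PO
at $E=-1$. In the symmetric fall each electron has energy $-1/2$ in the
potential $-\zeta/r_j$, so the fall takes the time $\pi\zeta$. The POs of
the simplest chain therefore have $S\to8\pi\zeta$, which is $7\pi$ for
helium. Every other chain gives a finite accumulation point of actions in
the same way, including the chains with binary collisions. A cutoff on the
action above $7\pi$ thus leaves infinitely many orbits in the Gutzwiller
sum for planar helium.

Some questions remain. We have not shown that each computed lobe of
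\cite{ST} carries a PO, nor that the orbits drawn there belong to our
sequences. We have not determined the stability of the POs, which fixes
their semiclassical weights. For $Z\ge9/4$ the bending exponents are real,
the phase change in the boxes is bounded, and the closing argument does not
apply.

In conclusion, planar helium with zero angular momentum has infinitely many
non-collinear self-retracing POs with binary collisions. They come in
infinite sequences, one for each chain of collinear legs, with arbitrary
collision words and end types. Each sequence has bounded period and obeys
the scaling law (\ref{scaling}). A semiclassical treatment beyond the
collinear subspace will have to take account of these sequences.

\end{document}
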